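\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{A short proof of the codegree threshold for covering by tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c_2(n,K_4)$ denote the largest minimum codegree of an $n$-vertex
$3$-uniform hypergraph in which some vertex lies in no tetrahedron.
Falgas-Ravry and Zhao proved that $c_2(n,K_4)=\lfloor (2n-5)/3\rfloor$ for
$n>98$. We give a short, self-contained proof of their theorem. One double count
shows that the link graph of an uncovered vertex has no clique on four vertices,
after which a greedy colouring shows that it is tripartite. The same argument
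identifies the extremal configurations for $n\ge 56$ (previously $n>998$). We
also show that the formula holds for all $n\ge4$ except $n=5,8,11$.
\end{abstract}

\section{Introduction}

\subsection{Notation}
A \emph{$3$-graph} $G$ consists of a vertex set $V(G)$ and a family $E(G)$ of
triples of vertices, called edges. We abbreviate $\{u,v\}$ to $uv$ and
$\{u,v,w\}$ to $uvw$. The \emph{codegree} $\deg(u,v)$ counts the edges containing
both $u$ and $v$, and $\delta_2(G)$ is its minimum over all pairs. The
\emph{link graph} $G_x$ of a vertex $x$ is the graph on $V(G)\setminus\{x\}$ in
which $uv$ is an edge when $xuv\in E(G)$.

We reserve the symbol $K_4$ for the \emph{tetrahedron}, the $3$-graph with four
vertices and four edges. Four pairwise adjacent vertices in a graph form a
\emph{$4$-clique}. The neighbourhood of a vertex $v$ in a graph is written $N(v)$.

\subsection{The problem}
Call a vertex of a $3$-graph \emph{uncovered} if no copy of $K_4$ contains it.
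For $n\ge4$, the \emph{covering codegree threshold} of $K_4$ is
\[
c_2(n,K_4)=\max\{\delta_2(G):\ |V(G)|=n \text{ and $G$ has an uncovered vertex}\}.
\]
A $3$-graph attaining this maximum is an \emph{extremal configuration}. The
threshold $c_2(n,F)$ of any other $3$-graph $F$ is defined in the same way.

\subsection{Motivation and related work}
Covering thresholds originate in work of Han, Zang and Zhao~\cite{HZZ} on
hypergraph tilings, where an uncovered vertex is one of the obstacles to a
perfect tiling. Falgas-Ravry and Zhao~\cite{FZ} began their systematic study.
Their main theorem gives $c_2(n,K_4)$ for $n>98$, and they found the extremal
configurations for $n>998$. Later Yu, Hou, Ma and Liu~\cite{YHML} obtained the
exact codegree thresholds for the complete $3$-graphs on four and five vertices
with an edge deleted, and Falgas-Ravry, Markstr\"om and Zhao~\cite{FMZ} treated
the vertex-degree version of the problem.

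As far as we know, the only previous proof of the theorem for $K_4$ is the one
in~\cite{FZ}. It treats the three residues of $n$ modulo $3$ separately, and
nearly all of the work goes into $n\equiv2$. There one fixes a triangle in the
link graph, sorts the other vertices according to seven patterns of attachment,
extracts an approximate tripartition, and makes it exact through a sequence of
claims about bad and missing triples. A second pass through this argument, with
error terms, gives a stability theorem and the extremal configurations.

Our proof uses just two properties of the link graph: its degrees are large, and
each of its edges lies in few triangles. Passing to triangle counts in the link
graph is not new. It is implicit in~\cite{FZ}, and explicit for vertex degrees
in~\cite[Section~2.3]{FMZ}. Triangles sharing an edge form a \emph{book}, and
our first step is a $4$-clique version of a standard count for books. The
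triangle version appears, for instance, in the stability theorem of Bollob\'as
and Nikiforov~\cite{BN}, who exclude triangles and then apply the theorem of
Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}. We need no such external result,
since in our setting the colouring can be found greedily.

\subsection{Results}
The following is the main theorem of~\cite{FZ}, with the range $n>98$ enlarged to
$n\ge15$.

\begin{theorem}\label{thm:main}
For all $n\ge4$ we have
$\left\lfloor\frac{2n-5}{3}\right\rfloor\le c_2(n,K_4)\le
\left\lfloor\frac{2n-3}{3}\right\rfloor$. If $n\ge15$, then
\[
c_2(n,K_4)=\left\lfloor\frac{2n-5}{3}\right\rfloor .
\]
\end{theorem}

The exact upper bound comes from a structural statement.

\begin{theorem}\label{thm:link}
Let $G$ be a $3$-graph on $n\ge15$ vertices with
$\delta_2(G)=d\ge\frac{9n}{14}-1$, and let $x$ be an uncovered vertex. Then the
vertex set of $G_x$ can be partitioned into three independent sets, each of size
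at most $n-2-d$.
\end{theorem}

Note that $\frac9{14}=\frac23-\frac1{42}$. For comparison, the stability theorem
of~\cite{FZ} gives a tripartite link graph when
$\delta_2(G)\ge(\frac23-\frac1{429})n$.

Both theorems are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}. The
rest of the paper contains by-products: the extremal configurations in
Section~\ref{sec:extremal}, the values of $c_2(n,K_4)$ for $n\le14$ in
Section~\ref{sec:small}, and a question in Section~\ref{sec:conclusion}.

\section{The covering codegree threshold for $K_4$}

\subsection{Lower bound}\label{sec:lower}
Given a graph $L$ on $n-1$ vertices, form a $3$-graph $H(L)$ by adding a new
vertex $x$ with link graph $L$, and taking as further edges all triples in $V(L)$
that are not triangles of $L$. Then $x$ is uncovered, and for distinct
$u,v\in V(L)$ we have
\begin{equation}\label{eq:H}
\deg(x,v)=|N(v)|,\qquad
\deg(u,v)=\begin{cases}
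n-2-|N(u)\cap N(v)| & \text{if } uv\in E(L),\\
n-3 & \text{otherwise.}
\end{cases}
\end{equation}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We use the construction from~\cite{FZ}. Let $L$ be the balanced complete
tripartite graph on $n-1$ vertices. Its parts have size at most
$\lceil\frac{n-1}3\rceil$, so \eqref{eq:H} gives
$\delta_2(H(L))\ge n-2-\lceil\frac{n-1}3\rceil=\lfloor\frac{2n-5}3\rfloor$.
\end{proof}

\subsection{Upper bound}\label{sec:upper}
Let $G$ be a $3$-graph on $n\ge4$ vertices with an uncovered vertex $x$, and put
\[
L=G_x,\qquad d=\delta_2(G),\qquad k=n-2-d.
\]
All neighbourhoods below are taken in $L$.

\begin{lemma}\label{lem:link}
Every vertex of $L$ has degree at least $d$, and every edge $uv$ of $L$ satisfies
\[
2d-(n-1)\le |N(u)\cap N(v)|\le k.
\]
\end{lemma}

\begin{proof}
We have $|N(v)|=\deg(x,v)\ge d$, and the lower bound follows because $L$ has
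$n-1$ vertices. If $w\in N(u)\cap N(v)$ then $uvw\notin E(G)$, or else
$\{x,u,v,w\}$ would span a $K_4$. Hence $d\le\deg(u,v)\le n-2-|N(u)\cap N(v)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Write $n=14t$, where $t>1$ need not be an integer. Then $L$ has $14t-1$ vertices,
$d\ge9t-1$ and $k\le5t-1$.

\medskip\noindent\emph{Step 1: $L$ has no $4$-clique.}
Suppose $Q$ is one, and let $j_v=|N(v)\cap Q|$ for $v\in V(L)$. Every integer $j$
satisfies $\binom j2\ge2j-3$, since $(j-2)(j-3)\ge0$. Counting the common
neighbours of the six edges in $Q$, we reach the contradiction
\[
30t-6\ \ge\ 6k\ \ge\sum_{v\in V(L)}\binom{j_v}2
\ \ge\ 2\sum_{u\in Q}|N(u)|-3(14t-1)\ \ge\ 8(9t-1)-3(14t-1)\ =\ 30t-5.
\]

\medskip\noindent\emph{Step 2: every independent set of $L$ has size at most $k$.}
Suppose $I$ is independent and $|I|=k+1$. There are exactly $d$ vertices outside
$I$, so each of them is adjacent to all of $I$. As the minimum degree is at least
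$d>k+1$, there is an edge outside $I$. Its ends have $k+1$ common neighbours,
contrary to Lemma~\ref{lem:link}.

\medskip\noindent\emph{Step 3: a vertex $y$ with a neighbour $z$ in an independent
set $I$ has at most $t$ non-neighbours in $I$.}
These non-neighbours lie outside $N(y)\cup N(z)$, and
$|N(y)\cup N(z)|\ge2d-k\ge13t-1=|V(L)|-t$.

\medskip\noindent\emph{Step 4: greedy colouring.}
Let $V_1$ be a largest independent set in $L$, let $V_2$ be a largest independent
set in $L-V_1$, and let $V_3$ consist of the remaining vertices. By Step~2, it is
enough to show that $V_3$ is independent.

The common neighbours of the ends of an edge form an independent set by Step~1,
so
\begin{equation}\label{eq:V1}
|V_1|\ge 2d-(n-1)\ge4t-1>3t.
\end{equation}
Each vertex outside $V_1$ has a neighbour in $V_1$, by maximality. By Step~3 and
\eqref{eq:V1}, any three such vertices have a common neighbour in $V_1$. Thus
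$L-V_1$ is triangle-free, by Step~1.

Neighbourhoods in $L-V_1$ are therefore independent, and so
$|V_2|\ge d-|V_1|\ge d-k\ge4t$. Each vertex of $V_3$ has a neighbour in $V_2$, by
maximality, so by Step~3 any two vertices of $V_3$ have a common neighbour in
$V_2$. Since $L-V_1$ is triangle-free, they are not adjacent.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
We may assume that $d\ge1$, so that $L$ has an edge. Lemma~\ref{lem:link} then
gives $2d-(n-1)\le n-2-d$, that is, $3d\le2n-3$.

Now let $n\ge15$ and suppose that $3d\ge2n-4$. Then $d\ge\frac{9n}{14}-1$, so
Theorem~\ref{thm:link} yields $n-1\le3(n-2-d)$. This says that $3d\le2n-5$, a
contradiction.
\end{proof}

\subsection{Extremal configurations}\label{sec:extremal}
Theorem~\ref{thm:link} also describes the cases of equality. Put
$d_0=\lfloor\frac{2n-5}3\rfloor$ and $k_0=n-2-d_0=\lceil\frac{n-1}3\rceil$. Let
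$\mathcal L_n$ be the family of tripartite graphs on $n-1$ vertices with minimum
degree at least $d_0$ and with all three parts of size at most $k_0$.

\begin{corollary}\label{cor:extremal}
Let $n\ge56$. Then $H(L)$ is an extremal configuration for every
$L\in\mathcal L_n$, and every extremal configuration on $n$ vertices is a
subgraph of one of these.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{eq:H} and Theorem~\ref{thm:main}. For
the second, let $G$ be extremal, with uncovered vertex $x$. Since $n\ge56$, we
have $\delta_2(G)=d_0\ge\frac{2n-7}3\ge\frac{9n}{14}-1$. So $G_x\in\mathcal L_n$
by Theorem~\ref{thm:link} and Lemma~\ref{lem:link}. No triangle of $G_x$ is an
edge of $G$, and hence $G$ is a subgraph of $H(G_x)$.
\end{proof}

Explicitly, the part sizes are $(m-1,m,m)$ if $n=3m$, they are $(m,m,m)$ if
$n=3m+1$, and they are $(m,m,m+1)$ or $(m-1,m+1,m+1)$ if $n=3m+2$. The degree
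condition says that a vertex in a part $V_i$ has at most $k_0+1-|V_i|$
non-neighbours in the other two parts. These are exactly the four families
in~\cite[Section~2.3]{FZ}.

\section{Small values of $n$}\label{sec:small}
With a little more work we obtain the threshold for every $n$.

\begin{proposition}\label{prop:small}
Let $4\le n\le14$. Then $c_2(n,K_4)=\lfloor\frac{2n-5}3\rfloor$ unless
$n\in\{5,8,11\}$, in which case $c_2(n,K_4)=\lfloor\frac{2n-5}3\rfloor+1$.
\end{proposition}

\begin{proof}
For $m=1,2,3$, let $L$ be the complement of, respectively, two disjoint edges,
the $7$-cycle and the Petersen graph. Each of these three graphs is $m$-regular
on $3m+1$ vertices, and any two non-adjacent vertices in it have at most one
common neighbour. So $L$ is $2m$-regular and each of its edges lies in at most
$m$ triangles. With $n=3m+2$, \eqref{eq:H} gives $\delta_2(H(L))\ge2m$, which
matches the upper bound $\lfloor\frac{2n-3}3\rfloor=2m$. This settles $n=5,8,11$.

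For the other values of $n$, keep the notation of Section~\ref{sec:upper} and
suppose that $3d\ge2n-4$. As $3d\le2n-3$, either $3d=2n-3$, or $n=14$ and $d=8$.
We use the following observation:
\begin{quote}
if every edge of $L$ lies in exactly $2d-(n-1)$ triangles, then $n-1-d$ divides
$n-1$.
\end{quote}
Indeed, in this case $L$ is $d$-regular and $N(u)\cup N(v)=V(L)$ for every edge
$uv$. So being equal or non-adjacent is an equivalence relation on $V(L)$, and
its classes have size $n-1-d$.

If $3d=2n-3$, then the two bounds in Lemma~\ref{lem:link} coincide. By the
observation, the integer $n/3$ divides $n-1$, which is impossible for $n>3$.

If $n=14$ and $d=8$, then, as $5$ does not divide $13$, some edge of $L$ lies in
at least four triangles. We now follow the proof of Theorem~\ref{thm:link} with
$t=1$. The assumption $t>1$ was needed there only to obtain $|V_1|>3t$ in
\eqref{eq:V1}, and this is now supplied by the edge just found. So the $13$
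vertices of $L$ split into three sets of size at most $k=4$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
We do not know the best constant in Theorem~\ref{thm:link}, but $\frac9{14}$
cannot be replaced by anything smaller than $\frac58$. To see this, take the
extremal graph $L$ for the Andr\'asfai--Erd\H{o}s--S\'os theorem~\cite{AES}:
replace each vertex of a $5$-cycle by an independent set of size $r$, and join
the result completely to an independent set of size $3r$. This graph is
$5r$-regular and not tripartite, and each of its edges lies in at most $3r$
triangles. By \eqref{eq:H}, the $3$-graph $H(L)$ on $8r+1$ vertices has minimum
codegree at least $5r-1$. Is the link graph of an uncovered vertex always
tripartite when $\delta_2(G)\ge(\frac58+o(1))n$?

\begin{thebibliography}{9}

\bibitem{AES}
B.~Andr\'asfai, P.~Erd\H{o}s and V.~T.~S\'os,
On the connection between chromatic number, maximal clique and minimal degree of
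a graph, \emph{Discrete Math.} 8 (1974), 205--218.

\bibitem{BN}
B.~Bollob\'as and V.~Nikiforov, Books in graphs,
\emph{European J. Combin.} 26 (2005), 259--270. arXiv:math/0405080.

\bibitem{FMZ}
V.~Falgas-Ravry, K.~Markstr\"om and Y.~Zhao,
Triangle-degrees in graphs and tetrahedron coverings in $3$-graphs,
\emph{Combin. Probab. Comput.} 30 (2021), 175--199. arXiv:1901.09560.

\bibitem{FZ}
V.~Falgas-Ravry and Y.~Zhao,
Codegree thresholds for covering $3$-uniform hypergraphs,
\emph{SIAM J. Discrete Math.} 30 (2016), 1899--1917. arXiv:1512.01144.

\bibitem{HZZ}
J.~Han, C.~Zang and Y.~Zhao,
Minimum vertex degree thresholds for tiling complete $3$-partite $3$-graphs,
\emph{J. Combin. Theory Ser. A} 149 (2017), 115--147.

\bibitem{YHML}
L.~Yu, X.~Hou, Y.~Ma and B.~Liu,
Exact minimum codegree thresholds for $K_4^-$-covering and $K_5^-$-covering,
\emph{Electron. J. Combin.} 27(3) (2020), P3.22. arXiv:2002.00353.

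\end{thebibliography}

\end{document}
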